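\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\pf}[1]{\noindent{\it #1:} }

\begin{document}

\title{Dominating Sets inducing Large Components\\ in Near-Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\gamma_k(G)$ be the least order of a dominating set of a graph $G$ that induces only components of order at least $k$.
Alvarado, Dantas, and Rautenbach bounded $\gamma_k$ for maximal outerplanar graphs.
For near-triangulations, their bound was known only for $k=1$ (Matheson and Tarjan) and $k=2$ (Claverol et al.).

For all $k$ and all $n\geq 2k+1$, we determine the maximum of $\gamma_k$ over the near-triangulations of order $n$.
It is $\lfloor\frac{kn}{2k+1}\rfloor$, except for an explicit finite set of orders, where it is larger by one.
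We show that the earlier list of exceptional maximal outerplanar graphs is incomplete for $k\geq 3$, and we characterize these graphs.
For connected, locally connected graphs, which include all $2$-trees and all triangulated surfaces, we prove the sharp bound $\frac{(3k-1)n}{6k}$.
\end{abstract}

\section{Introduction}

A {\it near-triangulation} is a $2$-connected plane graph whose bounded faces are triangles.
Maximal outerplanar graphs and plane triangulations are the two extreme cases.
The domination number $\gamma$ and the total domination number $\gamma_t$ obey the following bounds on this class.

\begin{theorem}[Matheson and Tarjan \cite{mata}]\label{tmt}
Every near-triangulation $G$ of order $n$ satisfies $\gamma(G)\leq\lfloor\frac{n}{3}\rfloor$.
\end{theorem}

\begin{theorem}[Claverol et al.~\cite{cl}]\label{tcl}
Apart from two maximal outerplanar graphs of order $12$, every near-triangulation $G$ of order $n\geq 5$ satisfies $\gamma_t(G)\leq\lfloor\frac{2n}{5}\rfloor$.
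\end{theorem}
The outerplanar case of Theorem \ref{tcl} is due to Dorfling, Hattingh, and Jonck \cite{dohajo}.

Alvarado, Dantas, and Rautenbach \cite{adr} placed both parameters in one sequence.
A dominating set $D$ of $G$ is a {\it $k$-component dominating set} if $G[D]$ has no component of order less than $k$, and $\gamma_k(G)$ is the least order of such a set.
Thus $\gamma_1=\gamma$ and $\gamma_2=\gamma_t$.
Their main theorem states that $\gamma_k(G)\leq\lfloor\frac{kn}{2k+1}\rfloor$ for every maximal outerplanar graph $G$ of order $n\geq 2k+1$ outside a finite family ${\cal H}_k$.
A member of ${\cal H}_k$ is a triangulated cycle of length $2p+1$ with a suitable maximal outerplanar graph of order at most $2k+1$ glued to each edge of the cycle. Its order lies in
$$I_k^p=\{n:\ n\mbox{ is even and }4kp+2p+2\leq n\leq 4kp+2k\}.$$
For $p\geq 1$, this set is non-empty exactly if $p\leq k-1$.
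Our main result removes outerplanarity for every $k$.

\begin{theorem}\label{tmain}
If $k$ is a positive integer and $G$ is a near-triangulation of order $n\geq 2k+1$, then
$$\gamma_k(G)\leq
\begin{cases}
\left\lceil\frac{kn}{2k+1}\right\rceil, & \mbox{if $n\in I_k^p$ for some $p\geq 1$,}\\[2mm]
\left\lfloor\frac{kn}{2k+1}\right\rfloor, & \mbox{otherwise.}
\end{cases}$$
For all such $k$ and $n$, some maximal outerplanar graph attains the bound.
\end{theorem}
In particular, the lower value is valid whenever $n$ is odd or $n>4k^2-2k$.
For $k=1$ this is Theorem \ref{tmt}, and for $k=2$ it is Theorem \ref{tcl} for all $n\neq 12$.

One might expect the graphs exceeding $\frac{kn}{2k+1}$ to be exactly those in ${\cal H}_k$.
For every $k\geq 3$ this fails in two ways.
Some of these graphs are not outerplanar.
Moreover, there is a maximal outerplanar one of order $10k$ outside ${\cal H}_k$, so the main theorem of \cite{adr} needs a correction, which we now give.

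Let $K\subseteq V(G)$. The vertex set $L$ of a component of $G-K$ is a {\it bead}.
It is {\it stiff} if $|L|=2j+1$ with $j\leq k-1$, and $|S|\geq j$ for every $S\subseteq L$ such that $S\cup K$ dominates $L$ and each component of $G[S]$ has a neighbor in $K$.
The set $K$ is a {\it $p$-necklace} if $|K|=2p+1$, there are exactly $2p+1$ beads, all of them are stiff, and no set of $p$ vertices of $K$ has a neighbor in every bead.

\begin{theorem}\label{tmop}
A maximal outerplanar graph $G$ of order $n\geq 2k+1$ satisfies $\gamma_k(G)>\frac{kn}{2k+1}$ if and only if, for some $p\geq 1$, we have $n\in I_k^p$ and $G$ has a $p$-necklace.
\end{theorem}

Our method also works without any embedding.
Call a family of triangles {\it connected} if any two members are joined by a sequence of members in which consecutive ones share an edge.
A graph is {\it triangularly spanned} if a connected family of triangles covers its vertices.
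Every connected graph of order at least $3$ in which all neighborhoods induce connected graphs has this property.
This includes all $2$-trees and all triangulations of connected surfaces, with or without boundary.

\begin{theorem}\label{tgen}
If $G$ is a triangularly spanned graph of order $n\geq 2k+1$, then $\gamma_k(G)\leq\frac{(3k-1)n}{6k}$.
For every $k$, equality holds for infinitely many $2$-trees and for infinitely many triangulated surfaces with boundary.
\end{theorem}
For example, $\gamma_t(G)\leq 5n/12$ for these graphs.
The closest earlier results that we know are the bound $\gamma(G)\leq n/3$ for triangulated closed surfaces \cite{fuma}, and a theorem of Chen, Ren, and Shan \cite{chresh} that gives connected, locally connected graphs of order $n\geq 4$ a connected dominating set of order at most $n/2-1$.
For plane triangulations, better bounds than ours are known if $k=1$ or $k>10$: they have dominating sets of order at most $2n/7$ for $n>10$ \cite{chroru}, and connected dominating sets of order at most $10n/21$ \cite{bose}.
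By Theorem \ref{tmain}, neither bound extends to near-triangulations.

The next section contains all proofs and examples.

\section{Results}

Throughout, $k$ is fixed and $G$ is a connected graph of order $n\geq 2k+1$.
A connected dominating set of order at most $d$, where $k\leq d\leq n$, can be enlarged to one of order $d$, and so shows $\gamma_k(G)\leq d$.
If $n\in I_k^p$, then $p<\frac{n}{4k+2}<p+1$. Since $\frac{kn}{2k+1}=\frac n2-\frac{n}{4k+2}$, we have
\begin{equation}\label{e1}
\frac n2-p-1<\frac{kn}{2k+1}<\frac n2-p\qquad\mbox{for }n\in I_k^p.
\end{equation}

We will dismantle $G$ vertex by vertex, and we begin with two lemmas that provide vertices to delete.

\begin{lemma}\label{lspan}
If $H$ is triangularly spanned of order at least $4$ and $a\in V(H)$, then there is a vertex $v\neq a$ with two adjacent neighbors such that $H-v$ is triangularly spanned.
\end{lemma}
\pf{Proof} Let ${\cal T}$ be a connected family of triangles covering $V(H)$.
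Let ${\cal T}'$ be a maximal connected subfamily that covers $a$ but not all of $V(H)$.
Some triangle in ${\cal T}\setminus{\cal T}'$ shares an edge with a member of ${\cal T}'$.
By maximality, its third vertex $v$ is the only vertex not covered by ${\cal T}'$. $\Box$

\medskip

Let $C(H)$ be the outer cycle of a near-triangulation $H$. Vertices not on $C(H)$ are {\it interior}.
A {\it chord} is an edge outside $C(H)$ with both ends on $C(H)$, and a vertex of $C(H)$ is {\it chordless} if no chord contains it.
We use two standard facts.

First, if $v$ is chordless and $|V(H)|\geq 4$, then $H-v$ is a near-triangulation.
Its outer cycle arises by replacing $v$ with the path through the neighbors of $v$, and no edge of this path lies on $C(H)$.
Second, every path on $C(H)$ of length at least $2$ with adjacent ends has a chordless inner vertex. Indeed, by planarity, all inner vertices of a minimal such path are chordless.

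The next lemma is a variant of \cite[Lemma 4(ii)]{cl}, and the proof follows the argument given there.

\begin{lemma}\label{lplane}
If $H$ is a near-triangulation and $a$ is a vertex of $C(H)$, then one of the following holds.
\begin{enumerate}[(i)]
\item Some vertex $v\neq a$ has degree $2$.
\item There are a path $u_0u_1\ldots u_{t+1}$ on $C(H)$ with $t\geq 1$ and an interior neighbor $w$ of $u_t$ such that $u_1,\ldots,u_t$ are chordless and distinct from $a$, and $H-\{u_1,\ldots,u_t,w\}$ is a near-triangulation or an edge.
\end{enumerate}
\end{lemma}
\pf{Proof} Let $u_0\ldots u_r$ be a shortest path on $C(H)$ such that $r\geq 2$, its ends are adjacent, and $a$ is not an inner vertex.
Such a path exists, since we may remove an edge at $a$ from $C(H)$.
The vertices $u_1,\ldots,u_{r-1}$ are chordless.
If $u_1$ has no interior neighbor, then (i) holds, so assume that it has one.

Let $H_t=H-\{u_1,\ldots,u_t\}$.
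For $t=1$, the graph $H_t$ is a near-triangulation whose outer cycle arises from $C(H)$ by replacing $u_1,\ldots,u_t$ with a non-empty path $Q_t$ of interior vertices of $H$.
Suppose that this holds for some $t<r$, and that no vertex of $Q_t$ is chordless in $H_t$.
By the second fact, $t+1<r$, and no chord of $H_t$ joins $u_{t+1}$ to $Q_t$.
Hence $u_{t+1}$ is chordless in $H_t$, and the description holds for $t+1$.

So there is a first $t<r$ for which some $w\in V(Q_t)$ is chordless in $H_t$.
Either $w$ reached the outer cycle when $u_t$ was deleted, or an edge at $w$ ceased to be a chord at that moment.
In both cases $w$ is adjacent to $u_t$, and (ii) holds. $\Box$

\medskip

We now describe a procedure that builds a set $D$ of {\it selected} vertices.
Initially $D$ is empty, and it never loses a vertex.
Fix $\kappa\in\{k,\frac{3k-1}{2}\}$. For $X\subseteq V(G)$, let
$$s(X)=|X\cap D|,\qquad e(X)=|X|-2s(X),\qquad \sigma(X)=\kappa\, e(X)-s(X).$$
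These functions are additive, and $\sigma(V(G))\geq 0$ is equivalent to $|D|\leq\frac{\kappa n}{2\kappa+1}$.

A vertex $v$ is {\it safe} if $D$ dominates $v$ and the component of $G[D\cup\{v\}]$ containing $v$ has order at least $k$.
A safe vertex stays safe.
A set $X$ is a {\it cluster} if $X\cap D$ is a non-empty connected dominating set of $G[X]$.
Three kinds of sets get names.
\begin{itemize}
\item A {\it single} consists of one unselected vertex that has a selected neighbor. It has $\sigma=\kappa$.
\item A {\it double} is a cluster with $e=2$ and $k\leq s\leq 2k-1$. It has $\sigma\geq 2\kappa-2k+1>0$.
\item A {\it defect} is a cluster with $e=0$ and $s\leq k$. It has $\sigma\geq -k$.
\end{itemize}

Let $u$ and $v$ be adjacent.
A {\it link} between $u$ and $v$ is a set $L\subseteq V(G)\setminus\{u,v\}$ with $e(L)=1$ and $s(L)\leq k-1$ that either consists of one unselected common neighbor of $u$ and $v$, or is a cluster containing a selected common neighbor of $u$ and $v$.
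Once $u$ is selected, both $L\cup\{u\}$ and $L\cup\{u,v\}$ are clusters.

A {\it chain} of length $m\geq 1$ is a sequence $q_0L_1q_1\ldots L_mq_m$, where $L_i$ is a link between $q_{i-1}$ and $q_i$, and, for $0<i<m$, the vertex $q_i$ is unselected and $s(L_i)+s(L_{i+1})\geq k$.
Its {\it ends} are $q_0$ and $q_m$. Its {\it body} is the disjoint union of its links and its other vertices $q_i$.

A {\it state} consists of an induced subgraph $H$ of $G$ and a partition of $V(G)$ into the following parts.
\begin{itemize}
\item A set $R$ that is dominated by $D$ and all of whose selected vertices are safe.
The vertices in $R\cap V(H)$ are selected, and are called {\it closed}.
\item For each $v\in V(H)\setminus R$, a set $X_v$ with $X_v\cap V(H)=\{v\}$.
Either $X_v=\{v\}$ and $v$ is unselected, and we call $v$ {\it free}; or $v$ is selected and $X_v$ is a cluster with $e(X_v)=1$ and $s(X_v)\leq k-1$.
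\item The bodies of some chains, each of which has two distinct ends in $H$.
\end{itemize}
The state is {\it stable} if all ends of chains are free.
In a stable state, $v\in V(H)$ is {\it tense} if exactly two chains end at $v$ and their links $L$ and $L'$ at $v$ satisfy $s(L)+s(L')\geq k$.
Closed vertices and tense vertices are safe.

We start with $H=G$, all vertices free, and $R=\emptyset$.
No vertex will be selected after it has entered $R$. We use three operations.

\medskip\noindent{\bf Attaching.}
To attach a set $Y$ to $v\in V(H)$, select $v$; in all our uses this makes $Y\cup\{v\}$ a cluster.
If $v$ is closed, add $Y$ to $R$.
Otherwise consider the cluster $X=X_v\cup Y$.
If $s(X)\geq k$, add $X$ to $R$, which closes $v$.
If $s(X)<k$, move $e(X)-1$ unselected vertices of $X$ to $R$ as singles, and let the rest be the new $X_v$.

We attach only in the following situations.
\begin{itemize}
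\item The vertex $v$ is already selected, and $Y$ is a link at $v$, possibly together with its unselected other end.
Then $Y$, and $X_v$ if it exists, have $e\geq 1$ and $s\leq k-1$.
\item The vertex $v$ is free, and $Y$ is a link at $v$ together with its unselected other end, or the union of two links at $v$ with $s(Y)\leq k-1$.
Then $e(X)=1$ and $s(X)\leq k$.
\item The vertex $v$ is free, $\kappa=\frac{3k-1}{2}$, and $Y$ is the union of $c\geq 3$ links at $v$.
Then $e(X)=c-1$ and $s(X)\leq 1+c(k-1)\leq\kappa(c-1)$.
\end{itemize}
Thus the operation is well defined and adds only sets with $\sigma\geq 0$ to $R$.
Unless $v$ is closed afterwards, it adds only singles.

\medskip\noindent{\bf Dissolving.}
Let $q_0L_1\ldots L_mq_m$ be a chain with $q_m\in V(H)$, where $q_0$ is an unselected vertex outside $H$ that has lost its place in the partition.
For each odd $i<m$, select $q_i$ and add the double $\{q_{i-1},q_i\}\cup L_i\cup L_{i+1}$ to $R$.
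If $m$ is odd, attach $L_m\cup\{q_{m-1}\}$ to $q_m$.
Dissolving a sequence without links means doing nothing.

\medskip\noindent{\bf Stabilizing.}
While some chain $q_0L_1\ldots q_m$ has a selected end $q_0$, attach $L_1$ to $q_0$ and dissolve $q_1L_2\ldots q_m$.
Each round removes a chain, so we reach a stable state.

\medskip

A {\it move} starts in a stable state, performs one of the following steps, and then stabilizes.
In (M0) to (M4), $v$ is a vertex of $H$ at which exactly $c$ chains end.
\begin{enumerate}
\item[(M0)] If $c=0$, delete $v$ from $H$. Unless $v$ is closed, make $X_v$ a chain of length $1$ between two adjacent neighbors of $v$ in $H$.
\item[(M1)] If $c=1$, delete $v$ from $H$ and dissolve the chain, starting at $v$.
\item[(M2)] If $c\geq 2$ and $v$ is not tense, attach the union of the $c$ links at $v$ to $v$, and dissolve the remainders of the $c$ chains.
\item[(M3)] If $v$ is tense and its chains have different other ends, delete $v$ from $H$ and concatenate the two chains.
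\item[(M4)] If $v$ is tense and both chains lead to the same vertex $u$, delete $v$ from $H$ and concatenate them to $q_0L_1\ldots L_mq_m$ with $q_0=q_m=u$.
Dissolve $q_1L_2\ldots q_m$.
If $m$ is even, attach $L_1$ to $u$.
If $m$ is odd, then $m\geq 3$, and $u$ is safe because its neighbor $q_{m-1}$ is a selected vertex of a double. In this case select $u$ and add the defect $L_1\cup\{u\}$ to $R$.
\item[(M5)] Let $u_0,\ldots,u_{t+1}$ be distinct vertices of $H$, consecutive ones joined by chains, with $t\geq 1$ and $u_1,\ldots,u_t$ tense.
Let $w$ be a free neighbor of $u_t$ in $H$ at which no chain ends.
Delete $u_1,\ldots,u_t,w$ from $H$, and concatenate the $t+1$ chains to $q_0L_1\ldots q_m$, where $u_t=q_i$.
Select $q_i$ and add the double $\{q_i,w\}\cup L_i\cup L_{i+1}$ to $R$.
Dissolve $q_{i-1}L_{i-1}\ldots q_0$ and $q_{i+1}L_{i+2}\ldots q_m$.
\end{enumerate}
Every move yields a stable state.
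It either shrinks $H$, or keeps $H$ and reduces the number of chains.

One safe vertex of $H$, the {\it root}, is protected.
Initially there is no root.
In every stable state we apply the following rule.
If $H$ has a closed vertex and there is no closed root, then a closed vertex becomes the root.
Otherwise, if there is no root and $H$ has a tense vertex, then a tense vertex becomes the root.

A {\it run} is a sequence of moves, none of which is applied at the root or deletes it, that ends with $H$ a vertex or an edge and with no chain left.
If $\kappa=k$, we also require that (M2) is used only with $c=2$, and (M4) only when $|V(H)|=2$.

\begin{lemma}\label{lrun}
If $G$ has a run and $\gamma_k(G)>\frac{\kappa n}{2\kappa+1}$, then $\kappa<\frac{3k-1}{2}$.
Furthermore, the run creates no single, and it closes no vertex before its last move.
After selecting at most one more vertex, $D$ is a $k$-component dominating set, and $V(G)$ is partitioned into one defect and $p\geq 1$ doubles.
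\end{lemma}
\pf{Proof} Consider the final state. Let $a$ be the root, or any vertex of $H$ if there is no root.
In the latter case no stable state had a closed or tense vertex, so all chains had length $1$ and $R$ consists of singles.

The set $X=V(G)\setminus R$ is the union of at most two sets $X_v$.
If $a$ is selected, then $X\cup\{a\}$ is a cluster and $\sigma(X)\geq 0$.
If $a$ is free and $X=\{a\}$, then $a$ is the root, since otherwise $D=R=\emptyset$ and $n=1$. So $X$ is a single.
In the remaining case we select $a$, which makes $X$ a defect.

If there is a root, then $a$ is safe, and $D$ is a $k$-component dominating set.
If there is none, then $D$ is a connected dominating set, and $|D|>k$ because $\gamma_k(G)>\frac{\kappa n}{2\kappa+1}\geq k$.
In both cases $|D|\geq\gamma_k(G)$, and so $\sigma(V(G))<0$.

The sets that were added to $R$, together with $X$, partition $V(G)$, and only defects have negative $\sigma$.
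If $\kappa=\frac{3k-1}{2}$, then every double has $\sigma\geq k$, so a defect created by (M4) is offset by a double from the same move.
Hence a defect was created at the free vertex $a$ at the very end: either it is $X$, or it comes from a final move (M4) with $|V(H)|=2$.
Once a vertex has been closed, the root is closed in all later stable states.
Therefore no vertex was closed earlier, and all other parts are singles or doubles.

Since $\sigma(V(G))<0$, each of these parts has $\sigma<k$. So none is a single.
A defect has at most $2k<n$ vertices, so there is a double, and $2\kappa-2k+1<k$. $\Box$

\medskip

\pf{Proof of the bound in Theorem \ref{tgen}} Let $\kappa=\frac{3k-1}{2}$, so that $\frac{\kappa}{2\kappa+1}=\frac{3k-1}{6k}$.
While $|V(H)|\geq 4$, take a vertex $v$ other than the root as in Lemma \ref{lspan}, and apply the appropriate one of (M0) to (M4).
This keeps $H$ triangularly spanned.
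If $H$ is a triangle, or an edge with a chain, do the same at any vertex other than the root.
We obtain a run, and Lemma \ref{lrun} gives the bound. $\Box$

\medskip

\pf{Proof of the bound in Theorem \ref{tmain}} Let $\kappa=k$.
While $|V(H)|\geq 3$, we maintain the following: $H$ is a near-triangulation, its selected vertices lie on $C(H)$, and the chains join the ends of distinct edges of $C(H)$.
Then at most two chains end at any vertex, the root lies on $C(H)$, and interior vertices are free and have no chains.

Apply Lemma \ref{lplane}, with the root as $a$ if there is one.
In case (i), apply one of (M0) to (M3) at $v$. A new chain then joins the two neighbors of $v$.
In case (ii), if one of $u_1,\ldots,u_t$ is not tense, apply (M0), (M1), or (M2) at that vertex.
In (M0), place the new chain on an edge of the path through its neighbors.
If $u_1,\ldots,u_t$ are all tense, apply (M5).

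In each case a new chain lies on an edge that has just joined the outer cycle, so the three properties persist.
The only exception is that $H$ may become an edge, which then carries at most two chains.
While such a chain remains, apply (M1), (M2), or (M4) at a vertex other than the root.
This completes a run.

Suppose that $\gamma_k(G)>\frac{kn}{2k+1}$.
By Lemma \ref{lrun}, there is some $p\geq 1$ with $n-2|D|=2p$ and $|D|\leq p(2k-1)+k$.
Hence $n$ is even and $n\leq 4kp+2k$.
From $\frac n2-p=|D|>\frac{kn}{2k+1}$ we get $n>p(4k+2)$.
Thus $n\in I_k^p$, and (\ref{e1}) gives $\gamma_k(G)=\frac n2-p=\lceil\frac{kn}{2k+1}\rceil$. $\Box$

\medskip

All our lower bounds come from the following lemma.

\begin{lemma}\label{llow}
Let $L_1,\ldots,L_m$ be distinct stiff beads for a non-empty set $K\subseteq V(G)$, with $|L_i|=2j_i+1$.
If $\tau$ is the least order of a subset of $K$ with a neighbor in every $L_i$, then $\gamma_k(G)\geq\tau+j_1+\cdots+j_m$.
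\end{lemma}
\pf{Proof} Let $D$ be a $k$-component dominating set.
If some component of $G[D\cap L_i]$ has no neighbor in $D\cap K$, then $|D\cap L_i|\geq k\geq j_i+1$.
Otherwise $|D\cap L_i|\geq j_i$ by stiffness, and $D\cap K$ has a neighbor in $L_i$.
If the first case occurs for $b$ indices, then $\tau\leq|D\cap K|+b$, and the claim follows. $\Box$

\medskip

For Theorem \ref{tmop} we need one lemma from \cite{adr}. Its proof does not involve ${\cal H}_k$.

\begin{lemma}[Alvarado, Dantas, and Rautenbach {\cite[Lemma 7]{adr}}]\label{ladr}
Let $M$ be a maximal outerplanar graph, let $xy$ be an edge of $C(M)$, and let $j\geq 1$.
In each of the following cases, $M$ has a connected dominating set of order $j$ that contains the stated vertices.
\begin{enumerate}[(i)]
\item $|V(M)|=2j+1$: any one prescribed vertex.
\item $|V(M)|=2j+1$, and $x$ and $y$ have degree at least $3$: both $x$ and $y$.
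\item $|V(M)|=2j+2$, and $x$ has degree at least $3$: the vertex $x$.
\end{enumerate}
\end{lemma}

The contraction used in the next proof, and the argument for Claim \ref{c2}, are taken from \cite{adr}.
A chord of a maximal outerplanar graph {\it cuts off} each of the two components left by deleting its ends.

\medskip

\pf{Proof of Theorem \ref{tmop}} If $n\in I_k^p$ and $G$ has a $p$-necklace, then Lemma \ref{llow} gives $\gamma_k(G)\geq(p+1)+(\frac n2-2p-1)=\frac n2-p$, and (\ref{e1}) applies.

Conversely, let $\gamma_k(G)>\frac{kn}{2k+1}$.
By the bound in Theorem \ref{tmain}, we have $n\in I_k^p$ and $\gamma_k(G)=\frac n2-p$ for some $p\geq 1$.
We show by induction on $n$ that $G$ has a $p$-necklace $K=\{h_1,\ldots,h_{2p+1}\}$, numbered along $C(G)$ with indices modulo $2p+1$, such that for every $i$:
\begin{enumerate}[(a)]
\item the vertices between $h_i$ and $h_{i+1}$ on $C(G)$ form a bead $L_i$, which induces a maximal outerplanar graph;
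\item the set $K_i=\{h_{i+2},h_{i+4},\ldots,h_{i+2p}\}$ dominates $K$.
\end{enumerate}

We first note two consequences of such a structure.
If $2p+1$ vertices and $2p+1$ sets of orders $2j_i+1\leq 2k-1$ partition $V(G)$, then $n\geq 4kp+2p+2$ implies
\begin{equation}\label{e2}
j_i+j_\ell\geq k\quad\mbox{for $i\neq\ell$, and hence}\quad j_i\geq 1.
\end{equation}
Now assume (a) and (b), and fix $i$.
For $\ell\neq i$, one of $h_\ell,h_{\ell+1}$ lies in $K_i$.
By Lemma \ref{ladr}(i), $G[L_\ell]$ has a connected dominating set of order $j_\ell$ containing a neighbor of that vertex.
Let $D_i$ be the union of these $2p$ sets and $K_i$. By (b) and (\ref{e2}),
\begin{equation}\label{e3}
\begin{array}{l}
D_i\mbox{ dominates }V(G)\setminus L_i,\qquad |D_i|=\frac n2-p-1-j_i,\\[1mm]
\mbox{and all components of $G[D_i]$ have order at least $k$.}
\end{array}
\end{equation}

\begin{claim}\label{c1}
There is a triangle $xyz$ such that $xz$ and $zy$ cut off disjoint sets $X$ and $Y$, not meeting the triangle, with the following properties.
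Their orders are $2j_X+1$ and $2j_Y+1$, where $j_X,j_Y\leq k-1$ and $j_X+j_Y\geq k$.
The graphs $G[X]$ and $G[Y]$ have connected dominating sets $S_X$ and $S_Y$ of orders $j_X$ and $j_Y$, containing a common neighbor of $x,z$ and of $z,y$, respectively.
\end{claim}
\pf{Proof of Claim \ref{c1}} Take the run from the proof of Theorem \ref{tmain}.
It does not use (M5), and it creates a double by Lemma \ref{lrun}. So it uses (M3) or (M4).
Consider the state just before the first such move, which is applied at a tense vertex $z$.
By Lemma \ref{lrun}, $R=\emptyset$, and all chains have length $1$.
Two vertices and two links contain at most $4k<n$ vertices, so $|V(H)|\geq 3$.
Hence $z$ has exactly two neighbors $x$ and $y$ in $H$, joined to it by links $X$ and $Y$.

Each component of $G-V(H)$ is cut off by an edge of $C(H)$.
All links and all sets $X_v$ induce connected graphs, and $x$, $y$, and $z$ are free.
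Therefore the components at $xz$ and $zy$ are exactly $X$ and $Y$.
Take $S_X=X\cap D$ and $S_Y=Y\cap D$. $\Box$

\begin{claim}\label{c2}
A stiff bead $L$ of order $2j+1\geq 3$ that is cut off by a chord $uv$ with $u,v\in K$ induces a maximal outerplanar graph.
\end{claim}
\pf{Proof of Claim \ref{c2}} Let $M=G[L\cup\{u,v\}]$.
If $u$ and $v$ both have degree at least $3$ in $M$, then Lemma \ref{ladr}(ii) yields $j-1$ vertices of $L$ that contradict stiffness.
So we may assume that $u$ has degree $2$ in $M$.
If $v$ has degree at least $3$ in $M-u$, then Lemma \ref{ladr}(iii) yields the same contradiction.
Hence $G[L]$ arises from $M$ by twice deleting a vertex of degree $2$. $\Box$

\medskip

Let $J=j_X+j_Y+1\leq 2k-1$.
Let $G'$ arise from $G$ by deleting $X\cup Y\cup\{z\}$ and contracting $xy$ to a vertex $u$.
It is maximal outerplanar of order $n'=n-2J-2\geq n-4k\geq 4$.

Let $D'$ be a dominating set of $G'$ such that all components of $G'[D']$ not containing $u$ have order at least $k$.
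Add $S_X\cup S_Y$ to $D'$. If $u\in D'$, replace $u$ by $x$ and $y$, and otherwise add $z$.
The result is a $k$-component dominating set of $G$ of order $|D'|+J$. Therefore
\begin{equation}\label{e4}
|D'|\geq\frac n2-p-J=\frac{n'}{2}-(p-1).
\end{equation}

\medskip\noindent{\bf Case 1} {\it $n'\leq 2k$.}

\medskip\noindent
Here $n\leq 6k$, so $p=1$.
For $K=\{x,y,z\}$, there are three beads of odd orders at most $2k-1$, each cut off by an edge of the triangle.
No vertex of $K$ has a neighbor in all of them, and (b) holds.

Suppose that a set $S$ shows that one bead is not stiff.
Take $S$ and the two ends of the chord cutting off this bead.
For each other bead, apply Lemma \ref{ladr}(i) to the bead together with its chord, prescribing the end already taken.
The union is a connected dominating set of $G$ of order at most $\frac n2-2$, a contradiction.
So $K$ is a $1$-necklace, and (a) follows from (\ref{e2}) and Claim \ref{c2}.

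\medskip\noindent{\bf Case 2} {\it $n'\geq 2k+1$.}

\medskip\noindent
We have $n'\geq n-4k>(p-1)(4k+2)$, so (\ref{e4}) gives $\gamma_k(G')\geq\frac{n'}{2}-(p-1)>\frac{kn'}{2k+1}$.
Hence $n'\in I_k^{p'}$ and $\gamma_k(G')=\frac{n'}{2}-p'$ for some $p'\geq 1$.
The two inequalities just stated force $p'=p-1$.
By induction, $G'$ has a $(p-1)$-necklace $K'$ satisfying (a) and (b), with corresponding sets $L_i'$, $K_i'$, and $D_i'$.

If $u\in L_i'$ for some $i$, add to $D'_i$ a connected dominating set of $G'[L'_i]$ that contains $u$, as given by Lemma \ref{ladr}(i).
By (\ref{e3}), the result has order $\frac{n'}{2}-p$, contradicting (\ref{e4}).
Hence $u\in K'$.

Let $K=(K'\setminus\{u\})\cup\{x,z,y\}$.
Its beads are $X$, $Y$, and the beads of $K'$.
They appear on $C(G)$ in the order $\ldots,L'_i,x,X,z,Y,y,L'_{i+1},\ldots$ for some $i$.
The old beads remain stiff, because the same vertices in them have neighbors in the necklace.

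Suppose that a set $S$ shows that $X$ is not stiff.
Take $D_i'\cup\{x,z\}\cup S\cup S_Y$, and add a connected dominating set of $G[L_i']$ of order $(|L_i'|-1)/2$ that contains a neighbor of $x$.
Note that $u\notin D_i'$.
By (\ref{e2}) and (\ref{e3}), we obtain a $k$-component dominating set of $G$ of order at most $\frac{n'}{2}-p+J=\frac n2-p-1$, a contradiction.
So $X$ is stiff, and by symmetry so is $Y$. Claim \ref{c2} now gives (a).

For an old bead $L'_\ell$, the set in (b) is $(K'_\ell\setminus\{u\})\cup\{x,y\}$ if $u\in K'_\ell$, and $K'_\ell\cup\{z\}$ otherwise.
For $X$ it is $K'_{i+1}\cup\{y\}$, and for $Y$ it is $K'_i\cup\{x\}$.
All these sets dominate $K$.

Finally, suppose that a set $T$ of $p$ vertices of $K$ has a neighbor in every bead.
Then $T$ meets both $\{x,z\}$ and $\{z,y\}$.
If $T\cap\{x,y,z\}=\{z\}$, delete $z$ from $T$.
Otherwise this intersection has at least two elements, and we replace it by $u$.
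We obtain at most $p-1$ vertices of $K'$ with a neighbor in every bead of $K'$, a contradiction.
So $K$ is a $p$-necklace. $\Box$

\medskip

It remains to give the examples. They are built from the strips used in \cite{adr}.
For $0\leq j\leq k-1$, to {\it glue a $j$-strip} to an edge $v_{-1}v_0$ is to add vertices $v_1,\ldots,v_{2j+1}$ and to join each new $v_i$ to $v_{i-1}$ and $v_{i-2}$.
If the new vertices form a bead in which only $v_1$ and $v_2$ can have neighbors in $K$, then this bead is stiff.
Indeed, for $j\geq 1$, a set $S$ as in the definition contains a path from $\{v_1,v_2\}$ to $\{v_{2j-1},v_{2j},v_{2j+1}\}$, and this path meets each of the $j$ pairs $\{v_{2i-1},v_{2i}\}$.
Below, $K$ is the set of vertices outside the strips, and we apply Lemma \ref{llow}.

\medskip\noindent{\bf Sharpness of Theorem \ref{tmain}.}
Write $n=m(2k+1)+r$ with $0\leq r\leq 2k$, and let $i=\lfloor\frac{kr}{2k+1}\rfloor$.
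Glue $(k-1)$-strips to $m$ disjoint outer edges of a maximal outerplanar graph (or to a single edge if $n=2k+1$).
If $i\geq 1$, glue an $(i-1)$-strip to one more disjoint outer edge.
Since $2i+1\leq r$ in that case, the initial graph can be chosen so that the total order is $n$.
We obtain $\gamma_k\geq mk+i=\lfloor\frac{kn}{2k+1}\rfloor$.

If $n\in I_k^p$, choose $j_1,\ldots,j_{2p+1}\leq k-1$ with $\sum(2j_i+2)=n$, and glue a $j_i$-strip to the $i$-th edge of a triangulated cycle of length $2p+1$.
Then $\tau=p+1$, and $\gamma_k\geq\frac n2-p$.

\medskip\noindent{\bf Sharpness of Theorem \ref{tgen}.}
Take a triangularly spanned graph whose vertex set is partitioned into $m$ triangles, and glue a $(k-1)$-strip to each of their $3m$ edges.
Then $n=6km$ and $\tau=2m$, so $\gamma_k\geq(3k-1)m$.
Starting from the square of a path, we get a $2$-tree.

We may also start from a triangulation of the sphere in which the $m$ triangles are faces, and remove these faces. Then we get a triangulated sphere with $m$ holes.
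Suitable triangulations exist for all $m\geq 2$: begin with two opposite faces of the octahedron, and repeatedly replace an unused face by an octahedron minus a face, using its new triangle.

\medskip\noindent{\bf A maximal outerplanar exception outside ${\cal H}_k$.}
Let $k\geq 3$. Glue $(k-1)$-strips to the three edges of a triangle $h_1h_2h_3$.
Let $v_1,\ldots,v_{2k-1}$ be the strip with $v_{-1}=h_3$ and $v_0=h_1$.
Add a vertex $h_4$ adjacent to $h_1$ and $v_2$, and a vertex $h_5$ adjacent to $h_1$ and $h_4$.
Glue $(k-1)$-strips to $h_4h_5$ and $h_5h_1$.
The resulting graph is maximal outerplanar of order $10k\in I_k^2$.
The neighborhoods of its beads are
$$\{h_1,h_2\},\quad\{h_2,h_3\},\quad\{h_1,h_3,h_4\},\quad\{h_4,h_5\},\quad\{h_1,h_5\}.$$
Two vertices meeting the second and fourth set avoid $h_1$. To meet the first and fifth set they must be $h_2$ and $h_5$, and then they miss the third.
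Hence $\gamma_k\geq 5k-2>\frac{kn}{2k+1}$.

In a member of ${\cal H}_k$ of order $10k$, every vertex of degree $2$ lies in a set of exactly $2k-1$ vertices cut off by a chord.
In our graph, a set cut off by a chord that contains $v_{2k-1}$ has at most $2k-3$ vertices or contains two entire strips.
So our graph is not in ${\cal H}_k$.
The last case of the proof in \cite{adr} assumes that undoing a contraction extends the central cycle, which here would require the edge $h_3h_4$.

\medskip\noindent{\bf An exception that is not outerplanar.}
Let $k\geq 3$ and $j=k-1$.
Glue $j$-strips to the edges of a triangle, and add the edge $v_{2j-3}v_{2j+1}$ in each strip.
This gives a near-triangulation of order $6k$ with three interior vertices and minimum degree $3$.

Its beads are still stiff.
If $S$ meets $\{v_{2j-1},v_{2j},v_{2j+1}\}$, then it also meets the first $j-1$ pairs.
Otherwise $S$ contains $v_{2j-3}$ and $v_{2j-2}$, in order to dominate $v_{2j+1}$ and $v_{2j}$, and it meets the first $j-2$ pairs.
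In both cases $|S|\geq j$. Hence $\gamma_k\geq 3k-1>\frac{kn}{2k+1}$.

\medskip

Two questions remain open.
Theorem \ref{tmain} determines the orders and the value of $\gamma_k$ of all exceptional near-triangulations, but for $k\geq 3$ we have not described the non-outerplanar ones.
Also, the extremal surfaces for Theorem \ref{tgen} have many boundary components.
For $k\geq 2$, we do not know whether the bound $\frac{kn}{2k+1}$ holds for all triangulations of closed surfaces.

\begin{thebibliography}{9}

\bibitem{adr} J.D. Alvarado, S. Dantas, and D. Rautenbach, Dominating sets inducing large components in maximal outerplanar graphs, arXiv:1511.08713 (2015). All our statements about this paper refer to the arXiv version.

\bibitem{bose} P. Bose, V. Dujmovi\'c, H. Houdrouge, P. Morin, and S. Odak, Connected dominating sets in triangulations, arXiv:2312.03399.

\bibitem{chresh} G. Chen, H. Ren, and S. Shan, Homeomorphically irreducible spanning trees in locally connected graphs, Combin. Probab. Comput. 21 (2012) 107--111.

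\bibitem{chroru} A.B.G. Christiansen, E. Rotenberg, and D. Rutschmann, Triangulations admit dominating sets of size $2n/7$, Proc. SODA 2024, 1194--1240.

\bibitem{cl} M. Claverol, A. Garc\'ia, G. Hern\'andez, C. Hernando, M. Maureso, M. Mora, and J. Tejel, Total domination in plane triangulations, arXiv:2011.04255.

\bibitem{dohajo} M. Dorfling, J.H. Hattingh, and E. Jonck, Total domination in maximal outerplanar graphs II, Discrete Math. 339 (2016) 1180--1188.

\bibitem{fuma} M. Furuya and N. Matsumoto, A note on the domination number of triangulations, J. Graph Theory 79 (2015) 83--85.

\bibitem{mata} L.R. Matheson and R.E. Tarjan, Dominating sets in planar graphs, European J. Combin. 17 (1996) 565--568.

\end{thebibliography}

\end{document}
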